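\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sign}{sign}

\title{How many observations per task does multi-task subset selection need?\\
A square-root law for convex losses and its failure for classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analyst holds $J$ datasets of $N$ observations each, drawn from a population of prediction tasks, and must choose a common subset of at most $p$ covariates. Coefficients will be fitted separately in each future task. No model is assumed. We ask how large $N$ must be for the chosen subset to be within $\ve$ of the best one when $J$ is unrestricted.

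Known distribution-free methods need as many observations per task as it takes to learn a single task: $p/\ve$ for squared loss, and $p/\ve^2$ for Lipschitz losses and for misclassification. We show that for convex losses the correct orders are $p/\sqrt\ve$ and $p/\ve$, up to the square root of a logarithm. The upper bounds follow from a stronger fact. The exact prediction error of a convex rule trained on $n$ observations can be estimated with bias at most $n^{-2}$, under every distribution, from about $\sqrt{np\log n}$ observations. We also determine the trade-off between $N$ and $\log J$ up to a logarithmic factor.

For linear classifiers under misclassification loss there is essentially no saving. For every $\delta>0$ and all large $p$, order $p/\ve^{2-\delta}$ observations per task are necessary, however many tasks are observed. In the noiseless case $p+2$ are known to suffice.
\end{abstract}

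\tableofcontents

\section{Introduction}

\subsection{An informal description of the problem}

A network of clinics wants one short list of measurements from which every clinic will predict an outcome, each with its own coefficients. A pilot study supplies $N$ cases from each of $J$ clinics. In service, a clinic will fit its coefficients on $n$ cases, and $n$ may be far larger than $N$. The best list depends on $n$. Can a wide but shallow pilot study find it?

Azriel and Rinott \cite{AR} formulated this problem for least squares. They call a subset \emph{adequate} if its prediction error is within $o(1/n)$ of the best. Under moment conditions they approximate the prediction error to order $n^{-3/2}$, estimate the approximation by a statistic of Mallows' type, and prove consistency results as the dataset sizes tend to infinity. Averaging over datasets removes variance but not bias, so it remains to be seen how far many datasets can replace large ones. Cross-validation gives an unbiased estimate only when $n<N$.

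The same question arises in meta-learning, where the subset is called a representation. The distribution-free guarantees of Baxter \cite{Bax} and Maurer et al.\ \cite{MPR} require each dataset to be large enough to learn its own task. Fewer observations suffice when the tasks' optimal coefficients share an exact structure and the design is regular \cite{TJJ,EM}. Aliakbarpour et al.\ \cite{Ali} asked for the smallest number of observations per task with no assumptions on the design. For linear classifiers in a $p$-dimensional representation they showed that the answer is $p+2$, provided some representation classifies all tasks without error. With noisy labels their bound is $O(p\ve^{-2}\log(1/\ve))$. Alon et al.\ \cite{Alon} analyze the noiseless case further and leave the noisy, or agnostic, case open.

We treat the agnostic case, and find that the answer depends on convexity. For convex fitting rules, datasets of size about $\sqrt{np}$ determine the best subset for tasks of size $n$. For the rule that minimizes the number of misclassifications, the datasets must have size nearly $n$.

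A square-root gain is known when each task is a single coin. The distribution of the coins' biases can be recovered to accuracy $1/N$ rather than $N^{-1/2}$ \cite{TKV,VKVK}, and the mean probability of $n$ successive failures can be estimated exactly when $n=o(N\min\{N,\log J\})$ \cite{ZWC}. These results rest on polynomial approximation in one variable, as in \cite{NR}. In our problem a task is an arbitrary distribution, and the lower bound for classification shows that the gain can then disappear.

\subsection{The formal setup}

An observation is $Z=(X,Y)$ with $X\in\RR^d$. A \emph{task} is a distribution $G$ of $Z$, and a \emph{population} is a probability distribution $\Pi$ on tasks. The training set consists of independent datasets $D_1,\dots,D_J$. Each is obtained by drawing $G_j$ from $\Pi$ and then $N$ independent observations from $G_j$.

Let $\cM$ be a family of subsets of $\{1,\dots,d\}$, each of size at most $p$. A subset $P\in\cM$ comes with a parameter set $K_P$ and a prediction loss $e_P(\beta,z)$. If a fitting rule produces $\widehat\beta_n\in K_P$ from $n$ observations, set
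\[
R_G(n,P):=E_G\,e_P(\widehat\beta_n,Z),\qquad
R_G(\infty,P):=\inf_{\beta\in K_P}E_G\,e_P(\beta,Z),
\]
where $Z$ is independent of $\widehat\beta_n$. Let $\bR(n,P):=\int R_G(n,P)\,\Pi(dG)$. A \emph{selector} $\widehat P\in\cM$ is a possibly randomized function of the training set. Its \emph{regret} at task size $n\le\infty$ is
\[
E\,\bR(n,\widehat P)-\min_{P\in\cM}\bR(n,P).
\]
Finite $n$ gives the criterion of \cite{AR}, and $n=\infty$ gives that of \cite{Bax,Ali}.

Write $X^{(P)}$ for the covariates in $P$. We consider two kinds of linear prediction.

\medskip\noindent
\textbf{Bounded convex prediction.} Each $K_P\subset\RR^{|P|}$ is compact and convex. For some $B\ge1$ and all $\beta\in K_P$,
\[
\|\beta\|\le B,\qquad \|X^{(P)}\|\le B,\qquad |Y|\le1,\qquad |\beta'X^{(P)}|\le1 .
\]
The loss is $e_P(\beta,z)=\varphi(y,\beta'x^{(P)})$. Either $\varphi(y,u)=(y-u)^2$, and we set $s=2$, or $\varphi$ takes values in $[0,2]$ and is convex and $1$-Lipschitz in $u$, and we set $s=1$. The second case includes the absolute, quantile, hinge and logistic losses.

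\medskip\noindent
\textbf{Classification.} Here $Y\in\{-1,1\}$, the coefficients and covariates are unrestricted, and the loss is $\mathbf 1\{y(\beta_0+\beta'x^{(P)})\le0\}$.

\medskip
Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, $[k]=\{1,\dots,k\}$, and losses are jointly measurable.

\subsection{The required number of observations per task}

Let $N^*(\ve)$ be the least $N$ for which there are a finite $J$ and a selector whose regret at $n=\infty$ is at most $\ve$ for every population.

\begin{theorem}\label{thm:main}
Let $0<\ve\le1/2$.
\begin{enumerate}
\item[(i)] In every bounded convex prediction problem,
\[
N^*(\ve)\le C\,p\,\ve^{-1/s}\sqrt{\log(Bp/\ve)}.
\]
\item[(ii)] Let $p\ge C$ and $\ve\le c$, and let $\cM$ consist of two disjoint subsets of size $p$. There is a parameter set, with $B=\sqrt p$, for which
\[
N^*(\ve)\ge c\,p\,\ve^{-1/s}
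\]
for both squared loss $(s=2)$ and absolute loss $(s=1)$.
\item[(iii)] In classification, $N^*(\ve)\le Cp\,\ve^{-2}$. For every $\delta\in(0,1)$ there are $p_\delta$ and $c_\delta>0$ such that, for $p\ge p_\delta$, $\ve\le c_\delta$ and $\cM$ as in (ii),
\[
N^*(\ve)\ge c_\delta\,p\,\ve^{-2+\delta}.
\]
\end{enumerate}
\end{theorem}

The upper bound in (iii) is classical. To our knowledge the other three bounds are new. Apart from the logarithm and the factor $\ve^\delta$, they give the following orders.
\begin{center}
\begin{tabular}{l|cc}
Loss & To learn one task & Per task, to select a subset\\\hline
Squared & $p/\ve$ & $p/\sqrt\ve$\\
Convex Lipschitz & $p/\ve^2$ & $p/\ve$\\
Misclassification & $p/\ve^2$ & $p/\ve^{2}$
\end{tabular}
\end{center}

Section \ref{sec:single} constructs a nearly unbiased estimator of the prediction error from one small dataset. Section \ref{sec:several} uses it for selection and gives the matching lower bound. Section \ref{sec:class} treats classification. The proofs are in Appendix A, and Appendix B lists the notation.

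\section{Prediction error of convex rules: A single dataset}\label{sec:single}

\subsection{Preliminaries}

We fix a subset and drop it from the notation. A \emph{convex rule with bound $B\ge2$} is an estimator
\begin{equation}\label{eq:rule}
\widehat\beta_n:=\arg\min_{\beta\in K}\Big\{\frac1n\sum_{i=1}^n\ell(\beta,Z_i)+\frac\lambda2\|\beta\|^2\Big\},
\end{equation}
together with a prediction loss $e$, such that:
\begin{itemize}
\item $K\subset\RR^p$ is compact and convex, $\|\beta\|\le B$ on $K$, and $1/B\le\lambda\le B$;
\item for every $z$, the function $\ell(\cdot,z)$ is convex and $B$-Lipschitz on $K$;
\item for every $z$, the function $e(\cdot,z)$ is $B$-Lipschitz on $K$, and $|e|\le B$.
\end{itemize}
Rules with fewer than $p$ parameters are included by appending zero coordinates.

Only $\log B$ will enter the bounds. We may therefore take $\lambda=n^{-100}$, so that the ridge term does little more than break ties. The training loss need not be smooth and may contain a lasso penalty. The prediction loss need not be convex. Nothing is assumed about the rank or conditioning of the design.

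\subsection{A nearly unbiased estimator}

\begin{theorem}\label{thm:single}
Consider a convex rule with bound $B$. Let $0<\ve\le1/2$ and $\Lambda:=p\log(nB/\ve)$. If
\[
C\sqrt{n\Lambda}\le N\le n,
\]
then there is a statistic $T=T(Z_1,\dots,Z_N)$ such that, for every $G$,
\[
|E_GT-R_G(n)|\le\ve\qquad\text{and}\qquad |T|\le\exp(Cn\Lambda/N).
\]
\end{theorem}

The target is the exact prediction error at size $n$. No expansion in $1/n$ is used.

The proof first perturbs \eqref{eq:rule} by a small random linear term. The minimizer then has an explicit density, by a change of variables familiar from objective perturbation \cite{CMS}. Fourier inversion of this density writes $R_G(n)$ as a mixture of powers $(E_GW)^{n-p}$, where $W$ is a complex function of one observation and $|W|=1$. The total weight of the mixture is $e^{O(\Lambda)}$. The next lemma estimates such powers.

\begin{lemma}\label{lem:power}
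For integers $1\le L\le m$ there is a function $S$ of $L$ points of the closed unit disk, with $|S|\le6\sqrt m\,e^{3L}$, such that
\[
\big|E\,S(W_1,\dots,W_L)-(EW_1)^m\big|\le3m^{3/2}\exp(-0.45L^2/m)
\]
whenever $W_1,\dots,W_L$ are iid with $|W_1|\le1$.
\end{lemma}

For real $W_1$, an error bound of this form follows from Chebyshev approximation of $x^m$ \cite{NR}. That argument fails in the complex case, because $z^m$ has no useful approximation of lower degree on the disk. We instead apply a M\"obius transformation to each observation before taking expectations. This device was suggested by the quantum algorithm for mean estimation in \cite{KO}.

\section{Several datasets}\label{sec:several}

\subsection{Selection for a given task size}

For each $P\in\cM$ let $T_P$ be the statistic of Theorem \ref{thm:single}, and let $\widehat P$ minimize $J^{-1}\sum_jT_P(D_j)$.

\begin{theorem}\label{thm:select}
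Suppose that every $P\in\cM$ is fitted by a convex rule with bound $B$, and that $n,N,\ve$ are as in Theorem \ref{thm:single}. For every population, the regret of $\widehat P$ at task size $n$ is at most
\[
2\ve+2\exp(Cn\Lambda/N)\sqrt{2\log(2|\cM|)/J}.
\]
In particular, for $N\le n$ the regret can be made at most $3/n^2$ if
\begin{equation}\label{eq:suff}
N^2\ge Cnp\log(nB)\quad\text{and}\quad
\log J\ge\frac{Cnp\log(nB)}{N}+\log\log(2|\cM|).
\end{equation}
\end{theorem}

Thus an adequate subset can be found from datasets of size about $\sqrt{np\log n}$. The passage to $n=\infty$ uses a standard bound for a single task.

\begin{lemma}\label{lem:excess}
In a bounded convex prediction problem, the rule \eqref{eq:rule} with $\ell=e$ and any $\lambda>0$ satisfies
\[
0\le R_G(n,P)-R_G(\infty,P)\le C(p/n)^{s/2}+\lambda B^2.
\]
\end{lemma}

\subsection{A lower bound}

\begin{theorem}\label{thm:lower}
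Let $N\ge p\ge C$ and $J\ge1$, and put $L:=\min\{N,\,p+\log J\}$. Let $\cM$ consist of two disjoint subsets of size $p$. There is a parameter set depending only on $p$, with $B=\sqrt p$, for which the following holds under both squared and absolute loss.
\begin{enumerate}
\item[(i)] Every selector has, for some population, regret at least $c\,(p/\sqrt{NL})^s$ at $n=\infty$.
\item[(ii)] Suppose that $NL\le c\,np$ and that the rule \eqref{eq:rule} is used with $\ell=e$ and $0<\lambda\le1/n$. Every selector has, for some population, regret at least $(p/n)^{s/2}$ at task size $n$.
\end{enumerate}
\end{theorem}

By (ii), adequate selection requires $N^2\ge cnp$ and $p+\log J\ge cnp/N$. Compare this with \eqref{eq:suff}. Up to logarithmic factors, and apart from the dependence on $|\cM|$, the largest task size that the training set can serve is
\[
n\approx\frac{N\min\{N,\,p+\log J\}}{p}.
\]
The full square-root gain therefore needs exponentially many datasets, whatever selector is used. The proof uses the duality between approximation and moment matching \cite{CL}, together with complex analysis in the manner of \cite{PW}.

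\section{Classification}\label{sec:class}

\begin{theorem}\label{thm:class}
For every $\delta\in(0,1)$ there are $p_\delta$ and $c_\delta>0$ with the following property. For $p\ge p_\delta$ and $0<\ve\le c_\delta$ there are two finitely supported populations of tasks on $\RR^p\times\{-1,1\}$ such that:
\begin{enumerate}
\item[(i)] a dataset of any size $N\le c_\delta\,p\,\ve^{-2+\delta}$ has the same law under both;
\item[(ii)] the mean error of the best linear classifier differs between them by at least $\ve$;
\item[(iii)] every task has $G(Y=1)\ge1/2$, and $G(Y=1)$ has the same mean under both.
\end{enumerate}
Consequently, for such $N$ and any $J$, every selector between two disjoint subsets of size $p$ has regret at least $\ve/8$ at $n=\infty$ for some population.
\end{theorem}

A minimizer of the training error has excess risk at most $C\sqrt{p/n}$. Take $\ve$ to be a large multiple of this quantity. It follows that, for large $n/p$, adequate selection for that rule requires $N$ of order at least $p(n/p)^{1-\delta}$. By contrast, logistic regression is a convex rule, and its misclassification probability becomes a Lipschitz prediction loss once a tiny uniform noise is added to the score. The obstacle thus comes from minimizing a nonconvex criterion.

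The main example in \cite{Ali} allows every linear map to $\RR^p$ as a representation. The lower bound holds for that class too.

\begin{proposition}\label{prop:linear}
The last statement of Theorem \ref{thm:class} remains true, with $\ve/20$ in place of $\ve/8$, when the candidates are all linear maps from $\RR^{2p}$ to $\RR^p$.
\end{proposition}

The proof of Theorem \ref{thm:class} constructs two random systems of constraints whose moments agree to a high order, although one can be nearly satisfied and the other cannot. This part adapts the hardness amplification of Bun and Thaler \cite{BT} and Sherstov \cite{She}. Their theorems concern general Boolean formulas, whereas we need sparse constraints on a few variables, so we give a complete construction. We then realize the fraction of satisfied constraints as the accuracy of a linear classifier, using Barron's representation of smooth functions as mixtures of thresholds \cite{Bar}.

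Our results have the following limits. We do not know whether the logarithm in Theorem \ref{thm:main}(i) is needed, nor the exact exponent in (iii) for a fixed $p$. The convex lower bounds use a particular parameter set, and other sets may be easier. Unpenalized least squares with unbounded data is outside the definition of a convex rule. Finally, $T$ is defined by a multiple integral, and we make no claim about the cost of computing it.

\appendix
\section{Proofs}

\noindent\textbf{Proof of Lemma \ref{lem:power}.}
We first estimate $\exp\{m(EW_1-1)\}$. Put $\eta=L/m\le1$, $a=e^{-\eta}$, and
\[
M(v):=\frac{v+a}{1+av}=\frac1a-\frac{1/a-a}{1+av}.
\]
This map is a bijection of the closed unit disk, so $U_i:=M^{-1}(W_i)$ satisfies $|U_i|\le1$. If $|v|<1/a$, then $\operatorname{Re}\{1/(1+av)\}>1/2$, and hence
\[
\operatorname{Re}M(v)<\cosh\eta\le1+0.55\eta^2.
\]
The function
\[
f(x):=\exp\{m(EM(xU_1)-1)\}=\sum_{k\ge0}f_kx^k
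\]
is therefore analytic and bounded by $e^{0.55m\eta^2}$ on $|x|<e^\eta$. Also $f(1)=\exp\{m(EW_1-1)\}$. Cauchy's estimates give
\begin{equation}\label{eq:tail}
\Big|f(1)-\sum_{k\le L}f_k\Big|\le e^{0.55m\eta^2}\sum_{k>L}e^{-\eta k}\le m\,e^{-0.45L^2/m}.
\end{equation}

Define the random function
\[
F(x):=e^{m(a-1)}\sum_{j=0}^L\frac{m^j}{j!}\prod_{i=1}^j\{M(xU_i)-a\}.
\]
Each factor $M(xU_i)-a$ vanishes at $x=0$. By independence, $EF(x)$ and $f(x)$ have the same Taylor coefficients up to order $L$. Let $S_0(W_1,\dots,W_L)$ be the sum of the Taylor coefficients of $F$ of orders $0,\dots,L$. Then $ES_0=\sum_{k\le L}f_k$. For $|v|\le1/2$ we have
\[
|M(v)-a|=\frac{(1-a^2)|v|}{|1+av|}\le2\eta.
\]
So $|F|\le e^{2L}$ on $|x|=1/2$, and $|S_0|\le2^{L+1}e^{2L}\le2e^{3L}$.

Finally, for every complex $z$,
\[
z^m=\frac{m!\,e^m}{m^m}\int_0^{2\pi}\exp\{m(e^{i\alpha}z-1)\}\,e^{-im\alpha}\,\frac{d\alpha}{2\pi},
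\qquad \frac{m!\,e^m}{m^m}\le3\sqrt m.
\]
Define $S$ by replacing $\exp\{m(e^{i\alpha}z-1)\}$ in this formula with $S_0(e^{i\alpha}W_1,\dots,e^{i\alpha}W_L)$. Both bounds follow, using \eqref{eq:tail} for the variables $e^{i\alpha}W_j$.\qed

\bigskip\noindent\textbf{Proof of Theorem \ref{thm:single}.}
Note that $p\le\Lambda\le n$ when $C\ge1$.

\emph{Step 1: smoothing.} For $\beta\in\RR^p$ let $\bar\beta$ be its projection on $K$, and set
\[
\psi(\beta,z):=\min_{\gamma\in K}\{\ell(\gamma,z)+B\|\beta-\gamma\|\}+2B^2\dist(\beta,K).
\]
This function is convex and $3B^2$-Lipschitz in $\beta$, and it equals $\ell$ on $K$. Let
\[
\Phi_0(\beta):=\frac1n\sum_i\psi(\beta,Z_i)+\frac\lambda2\|\beta\|^2.
\]
Then $\Phi_0(\beta)-\Phi_0(\bar\beta)\ge(2B^2-B-\lambda B)\dist(\beta,K)\ge0$, so $\widehat\beta_n$ minimizes $\Phi_0$ on $\RR^p$.

Put $\tau:=\ve^2/(196B^6p)$. With $\zeta\sim N(0,I_p)$ define
\[
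f(\beta,z):=E_\zeta\,\psi(\beta+\tau\zeta,z)+\frac\lambda2\|\beta\|^2,\qquad
\Phi(\beta):=\frac1n\sum_if(\beta,Z_i).
\]
Then $0\le\Phi-\Phi_0\le3B^2\tau\sqrt p$. The function $f$ is smooth in $\beta$, and Gaussian integration by parts gives
\[
\lambda I\preceq\nabla^2f\preceq(4B^2/\tau)I.
\]
Hence $\nabla\Phi$ is a diffeomorphism of $\RR^p$. Denote its inverse by $\beta(u)$. Strong convexity yields
\[
\|\beta(0)-\widehat\beta_n\|^2\le6B^3\tau\sqrt p,\qquad \|\beta(u)-\beta(0)\|\le B\|u\|.
\]
Extend the prediction loss by $\bar e(\beta,z):=e(\bar\beta,z)(1-\dist(\beta,K))_+$. It is $2B$-Lipschitz, bounded by $B$, and zero outside $[-2B,2B]^p$. Let $u\sim N(0,\tau^2I_p)$ and $Z_0\sim G$ be independent of each other and of the sample, and put $R':=E\,\bar e(\beta(u),Z_0)$. Then
\begin{equation}\label{eq:smooth}
|R'-R_G(n)|\le7B^3\sqrt{p\tau}=\ve/2.
\end{equation}

\emph{Step 2: a mixture of powers.} Let $\kappa$ be the density of $u$. The substitution $u=\nabla\Phi(\beta)$ gives
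\[
R'=\int E\big[\bar e(\beta,Z_0)\,\kappa(\nabla\Phi(\beta))\det\nabla^2\Phi(\beta)\big]\,d\beta.
\]
With $\xi\sim N(0,\tau^{-2}I_p)$ and $W(z):=\exp\{i\xi'\nabla f(\beta,z)/n\}$, we have
\[
\kappa(\nabla\Phi(\beta))=(2\pi\tau^2)^{-p/2}E_\xi\prod_{j=1}^nW(Z_j).
\]
A determinant is multilinear in its columns. So $\det\nabla^2\Phi(\beta)$ is the average, over $(j_1,\dots,j_p)\in[n]^p$, of the determinant whose $k$th column is the $k$th column of $\nabla^2f(\beta,Z_{j_k})$. By Hadamard's inequality each such determinant has modulus at most $(4B^2/\tau)^p$. It involves at most $p$ observations, and relabeling them to lie among $Z_1,\dots,Z_p$ does not change the expectation.

Let $\omega$ consist of a uniform $\beta\in[-2B,2B]^p$, the vector $\xi$, and uniform indices $j_1,\dots,j_p$. Its law does not depend on $G$. We have shown that
\begin{equation}\label{eq:mixture}
R'=A\,E_\omega\big[E_G\,a_\omega(Z_0,\dots,Z_p)\cdot\{E_GW_\omega(Z)\}^{n-p}\big]
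\end{equation}
for known functions with $|a_\omega|\le1$ and $|W_\omega|=1$, where
\[
A:=B(4B)^p(2\pi\tau^2)^{-p/2}(4B^2/\tau)^p\le e^{C_0\Lambda}
\]
and $C_0$ is an absolute constant.

\emph{Step 3: the statistic.} Let $C_1\ge1$ be a constant chosen below, and put $L:=\lceil C_1n\Lambda/N\rceil$. If the constant in the hypothesis is at least $\sqrt{8C_1}$, then $p\le L\le N/4$. Put $h:=\lfloor N/(4L)\rfloor\ge N/(8L)$, and write $n-p=mh+r$ with $0\le r<h$. Then
\[
L\le m\le n,\qquad L^2/m\ge L^2h/n\ge C_1\Lambda/8,\qquad (p+1)+r+Lh\le N.
\]
Take from the dataset disjoint groups of $p+1$ and of $r$ observations, and $L$ further blocks of $h$ observations. Let $V_j$ be the product of $W_\omega$ over block $j$, so that $E_GV_j=(E_GW_\omega)^h$. With $S$ from Lemma \ref{lem:power}, define
\[
T:=A\operatorname{Re}E_\omega\Big[a_\omega(\text{first group})\cdot\prod_{Z\in\text{second group}}W_\omega(Z)\cdot S(V_1,\dots,V_L)\Big].
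\]
For fixed $\omega$ the three factors are independent. By \eqref{eq:mixture} and the lemma,
\[
|E_GT-R'|\le3n^{3/2}\exp(C_0\Lambda-0.45\,C_1\Lambda/8)\le\ve/2
\]
if $C_1$ is a large enough absolute constant. Together with \eqref{eq:smooth} this bounds the bias. Also $|T|\le6A\sqrt n\,e^{3L}\le\exp(Cn\Lambda/N)$.\qed

\bigskip\noindent\textbf{Proof of Theorem \ref{thm:select}.}
The regret is at most
\[
2E\max_{P\in\cM}\Big|\frac1J\sum_jT_P(D_j)-\bR(n,P)\Big|.
\]
Each average has bias at most $\ve$, and its terms are iid and bounded by $\exp(Cn\Lambda/N)$. Hoeffding's lemma and the sub-Gaussian maximal inequality give the first claim. For the second, take $\ve=n^{-2}$.\qed

\bigskip\noindent\textbf{Proof of Lemma \ref{lem:excess}.}
Write $G$ and $G_n$ for true and empirical means, and let $\beta^*$ minimize the risk on $K$. Let $\sigma_1,\dots,\sigma_n$ be independent random signs, and let $H$ be the projection on the column space of the design, so that $E\|H\sigma\|^2\le p$. We use the contraction inequality in the form of \cite{MZ}: for $a$-Lipschitz functions $\phi_i$ and any function $b$,
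\[
E\sup_\beta\Big\{\sum_i\sigma_i\phi_i(u_i(\beta))+b(\beta)\Big\}\le E\sup_\beta\Big\{a\sum_i\sigma_iu_i(\beta)+b(\beta)\Big\}.
\]
The training loss of $\widehat\beta_n$ exceeds that of $\beta^*$ by at most $\lambda B^2/2$.

For $s=1$, symmetrization and contraction bound the expected excess risk by $\lambda B^2/2$ plus
\[
\frac2nE\sup_\beta\sum_i\sigma_i\beta'X_i\le\frac{2E\|H\sigma\|}{\sqrt n}\le2\sqrt{p/n}.
\]

For $s=2$ we use the offset argument of \cite{LRS}. Put $u=(\beta-\beta^*)'X$ and $f=u^2-2u(Y-\beta^{*\prime}X)$, the excess loss. Convexity of $K$ gives $Gf\ge Gu^2$. With $F=2f-u^2/2$ it follows that
\[
Gf-2G_nf\le(G-G_n)F-\tfrac12(Gu^2+G_nu^2).
\]
The function $F$ is $14$-Lipschitz in $u\in[-2,2]$. By symmetrization and contraction, the expected supremum of the right side is at most
\[
\frac2nE\sup_\beta\sum_i\big(14\sigma_iu_i-u_i^2/2\big)\le\frac{196}nE\|H\sigma\|^2\le\frac{196p}n.
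\]
Since $2G_nf\le\lambda B^2$ at $\widehat\beta_n$, the claim follows.\qed

\bigskip
The two lower bounds share a reduction and a code. The \emph{gain} of a task on $\RR^p\times\RR$ is its optimal risk when $X$ is replaced by $0$, minus its optimal risk.

\begin{lemma}\label{lem:mirror}
Let $\Pi_0,\Pi_1$ be populations of tasks with $p$ covariates. Suppose that their mean gains differ by $\Delta$, and that the laws of one dataset are within $1/(2J)$ in total variation. Then every selector between two disjoint subsets of size $p$ has regret at least $\Delta/8$ at $n=\infty$ for some population.
\end{lemma}

\noindent\textbf{Proof.}
Toss a fair coin. On heads, draw a task from $\Pi_1$ and place its covariates in the first subset. On tails, draw it from $\Pi_0$ and place them in the second. Set all other covariates to zero. This defines one population, and exchanging $\Pi_0$ and $\Pi_1$ defines another. The risks of the two subsets differ by $\Delta/2$, with opposite signs in the two populations. The laws of the training set are within $1/2$ in total variation. So in one population the selector errs with probability at least $1/4$.\qed

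\medskip
By Gallager's theorem on $(3,6)$-regular parity-check codes \cite[Chapter 2]{Gal}, there is $c_0\in(0,1)$ with the following property. For every large $w$ divisible by $6$, there is a $w\times(w/2)$ matrix $H$ over $\mathbb F_2$, with three ones in each row, in which any $r:=\lfloor c_0w\rfloor$ rows are linearly independent. Let $\cC$ be the set of vectors $Hy$, written with entries $\pm1$. Any $r$ coordinates of a uniform element of $\cC$ are independent fair signs. If $x$ is uniform on $\{-1,1\}^w$, the sub-Gaussian maximal inequality gives, for large $w$,
\begin{equation}\label{eq:code}
E\max_{z\in\cC}\frac{|z'x|}{w}\le\sqrt{\frac{2\log(2^{w/2+1})}{w}}\le0.9.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:lower}.}
\emph{Step 1: the tasks.} Take $w\in[p/2,p]$, with $p$ large enough that $r\ge2$. Let $K$ be the convex hull of $\cC\cup-\cC$, padded with zeros. For $x\in\{-1,1\}^w$ put $h(x):=\max_{\beta\in K}\beta'x/w$. Let $j$ be uniform on $[w]$, and let $\mathbf e_j$ be the $j$th unit vector. For real $t$ define a task $G_{x,t}$ as follows.

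For absolute loss, $X=\mathbf e_j$, and $Y=x_j$ with probability $\sin^2(t+\pi/4)$, while $Y=-x_j$ otherwise. The risk of $\beta$ is $1-\sin(2t)\beta'x/w$, so the gain is $|\sin2t|\,h(x)$.

For squared loss, $(X,Y)=(\mathbf e_j,x_j)$ with probability $\sin^2t$, and $(X,Y)=(0,0)$ otherwise. The gain is $\sin^2t\,\{1-\dist(x,K)^2/w\}$. By the Cauchy--Schwarz inequality, $\dist(x,K)^2/w\ge(1-h(x))^2$.

Let $\gamma(t)$ be the mean gain for $x$ uniform on $\cC$, minus the mean gain for $x$ uniform on the cube. By \eqref{eq:code}, $\gamma(t)$ equals $\gamma_0|\sin2t|$ or $\gamma_0\sin^2t$, with $0.01\le\gamma_0\le1$. Thus
\[
|\gamma(t)|\le2|t|^s\quad\text{for all real }t,\qquad \gamma(t)\ge ct^s\quad\text{for }0\le t\le1/3.
\]

Let $Q_t$ be the corresponding difference between the two laws of a dataset. It is a finite vector of trigonometric polynomials in $t$. For complex $t$ we have $|\sin t|^2+|\cos t|^2=\cosh(2\operatorname{Im}t)$, so
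\begin{equation}\label{eq:growth}
\|Q_t\|_1\le2\cosh^N(2\operatorname{Im}t).
\end{equation}
Moreover, $Q_t$ has a zero of order at least $r+1$ at $t=0$. Indeed, $G_{x,0}$ does not depend on $x$, and the mass of each atom under $G_{x,t}-G_{x,0}$ is $O(t)$ and depends on at most one coordinate of $x$. When the $N$-fold product is expanded, the terms with at most $r$ such factors have the same mean under both laws of $x$.

\emph{Step 2: no statistic tracks $\gamma$.} Put $\Omega:=3\sqrt{NL}$ and $\rho:=r/\Omega$. Since $r\le p\le L\le N$, we have $\rho\le\frac13\sqrt{L/N}\le\frac13$. Let $t_0:=\rho/M$ for a large constant $M$, and let $\ve_0:=\gamma(t_0)/2\ge ct_0^s$. We claim that every real function $T$ of a dataset satisfies
\begin{equation}\label{eq:primal}
\sup_{t\in\RR}|\langle T,Q_t\rangle-\gamma(t)|+\|T\|_\infty/J\ge\ve_0.
\end{equation}
Suppose not, and let $g(t):=\langle T,Q_t\rangle$. Consider
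\[
\widetilde g(t):=\frac{g(t)}{\ve_0(i+t/t_0)^2},\qquad \operatorname{Im}t\ge0.
\]
On the real line $|\widetilde g|\le C$, with $C\ge2$ independent of $M$. On the line $\operatorname{Im}t=y$, \eqref{eq:growth} gives $|\widetilde g|\le2J\cosh^N(2y)$. By the three-lines theorem, for $0\le y=\operatorname{Im}t\le y_0$,
\[
|\widetilde g(t)|\le C\exp\Big\{y\,\frac{\log J+N\log\cosh(2y_0)}{y_0}\Big\}.
\]
If $L<N$, take $y_0=\sqrt{L/N}$ and use $\log\cosh(2y_0)\le2y_0^2$. If $L=N$, let $y_0\to\infty$. In both cases $|\widetilde g(t)|\le Ce^{\Omega y}$ for $0\le y\le\rho$. By conjugate symmetry, $|g|\le C\ve_0(1+M)^2e^r$ on the circle $|t|=\rho$. Schwarz's lemma now gives
\[
|g(t_0)|\le C\ve_0(1+M)^2e^rM^{-r-1}<\ve_0
\]
for a large absolute constant $M$, because $r\ge2$. But $g(t_0)>\gamma(t_0)-\ve_0=\ve_0$. This contradiction proves \eqref{eq:primal}.

\emph{Step 3: two populations.} The functions $Q_t$ and $\gamma(t)$ have period $\pi$. Write the supremum in \eqref{eq:primal} as a maximum over signed measures $\nu$ on $[0,\pi]$ of total variation norm at most one. This set is convex and weak-$*$ compact, so the minimax theorem provides one $\nu$ with
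\[
\int\gamma\,d\nu-\Big\langle T,\int Q_t\,d\nu\Big\rangle+\|T\|_\infty/J\ge\ve_0\qquad\text{for all }T.
\]
It follows that $\int\gamma\,d\nu\ge\ve_0$ and $\|\int Q_t\,d\nu\|_1\le1/J$.

Let $\Pi_1$ mix the tasks $G_{x,t}$ with $t\sim\nu_+$ and $x$ uniform on $\cC$, and those with $t\sim\nu_-$ and $x$ uniform on the cube. Any remaining mass goes to $t=0$. Define $\Pi_0$ by exchanging $\nu_+$ and $\nu_-$. Lemma \ref{lem:mirror} gives regret at least $\ve_0/8\ge c(p/\sqrt{NL})^s$, which is (i).

For (ii), note that $p^2\le NL\le cnp$ forces $n\ge p$, and that $\lambda B^2\le p/n$. By Lemma \ref{lem:excess}, the regrets at $n$ and at $\infty$ differ by at most $C(p/n)^{s/2}$. So (ii) follows from (i) when the constant in its hypothesis is small enough.\qed

\bigskip
The proof of Theorem \ref{thm:class} needs three lemmas. Call two random subsets of a finite set \emph{$k$-matched} if every polynomial of degree at most $k$ in their membership indicators has the same mean. We use the same word for their laws and for random bit vectors.

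\medskip\noindent
\emph{Composition rule.} Suppose that $x$ is drawn from one of two $k$-matched laws. Given $x$, draw independent sets $E_1,E_2,\dots$, where each $E_i$ has one of two $g$-matched laws, chosen by a single bit of $x$. Then the two resulting laws of $(E_1,E_2,\dots)$ are $kg$-matched. Indeed, a monomial of degree at most $kg$ has degree above $g$ in at most $k$ of the sets, so its conditional mean is a function of at most $k$ bits of $x$.

\medskip
The first lemma is a variant of \v Spalek's construction \cite{Spa}.

\begin{lemma}\label{lem:or}
Let $b\ge2$ and $g\ge1$ be integers. There are $g$-matched laws $\lambda_0,\lambda_1$ on subsets of $[bg^2]$, each with mean size at most $5g$, such that the set is always nonempty under $\lambda_1$ and is nonempty with probability at most $7/b$ under $\lambda_0$.
\end{lemma}

\noindent\textbf{Proof.}
On the $g+2$ nodes $0,1,b,4b,\dots,g^2b$, the divided-difference weights $u_t:=\prod_{t'\ne t}(t-t')^{-1}$ annihilate polynomials of degree at most $g$. The weights $u_0$ and $u_1$ have opposite signs, and
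\[
\Big|\frac{u_{bj^2}}{u_0}\Big|=\frac1{bj^2-1}\prod_{i\in[g],\,i\ne j}\frac{i^2}{|j^2-i^2|}
=\frac{2\,(g!)^2}{(bj^2-1)(g-j)!\,(g+j)!}\le\frac4{bj^2}.
\]
Normalize the weights having the sign of $u_0$ to a probability law, and do the same with the other weights. The two normalizing masses are equal and at least $|u_0|$. The first law gives mass at most $\sum_j4/(bj^2)\le7/b$ to positive values, the second gives no mass to $0$, and both have mean at most $1+4g$.

Draw $t$ from one of these laws, and then a uniform subset of size $t$. The probability that this subset contains $k$ given elements is a polynomial of degree $k$ in $t$. So the two random sets are $g$-matched.\qed

\medskip
A \emph{template} consists of finitely many variables and of nonempty sets $S_1,\dots,S_v$ of variables, called scopes. An \emph{instance} over $[b]$ is a list $I=(I_1,\dots,I_v)$ with $I_a\subset[b]^{S_a}$, regarded as a subset of the disjoint union of the sets $[b]^{S_a}$. Its \emph{size} is $\max_a|I_a|$. An assignment $\theta$ satisfies constraint $a$ if $\theta_{S_a}\in I_a$. Let $\val(I)$ be the largest fraction of constraints satisfied by one assignment, and call $I$ \emph{satisfiable} if $\val(I)=1$.

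\begin{lemma}\label{lem:csp}
For every integer $q\ge1$ there is a template, not depending on $b$, with the following property. For all large $b$ there are $b^{q^2}$-matched laws $\mu_0,\mu_1$ on instances over $[b]$ of size at most $b^{q^2+4q+1}$. As $b\to\infty$, the probability of satisfiability tends to $0$ under $\mu_0$ and to $1$ under $\mu_1$.
\end{lemma}

\noindent\textbf{Proof.}
Put $g=b^q$ and $m=b^{2q+1}$, and take $\lambda_0,\lambda_1$ from Lemma \ref{lem:or}. Set
\[
k_t:=b^{qt},\qquad M_t:=b^{2q+1+t(q+2)}.
\]
We prove by induction on $t$ that the statement holds with matching order $k_t$ and size bound $M_t$. The case $t=q$ is the lemma. We identify $[m]$ and $[M_t]$ with powers of $[b]$, so that an element of either is described by a fixed number of variables. Implied constants may depend on $q$.

For $t=0$, use one constraint on $2q+1$ variables, drawn from $\lambda_0$ or $\lambda_1$. Now let $I$ be an instance from stage $t$.

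\emph{Listing.} For each $a$, independently, place the tuples of $I_a$ in distinct uniformly random positions of $[M_t]$. For $l\in[M_t]$, $c\in S_a$ and $y\in[b]$, let the bit $x_{a,l,c,y}$ indicate that position $l$ of list $a$ holds a tuple whose coordinate $c$ equals $y$.

Given $I$, the probability that $j$ specified distinct positions of list $a$ hold $j$ specified distinct tuples is the product of their membership indicators, divided by $M_t(M_t-1)\cdots(M_t-j+1)$. Summing over tuples shows that the conditional mean of a monomial of degree $j$ in $x$ is a polynomial of degree at most $j$ in the indicators of $I$. So the two laws of $x$ are $k_t$-matched.

\emph{Hiding the bits.} Let $A:=\log_bM_t+2$, which does not depend on $b$. Given $x$, draw independent sets $E_{a,l,c,y,i}\subset[m]$ for $i\in[A]$, with laws $\lambda_{x_{a,l,c,y}}$.

The new template has the old variables $\theta_c$, together with variables describing $l_a\in[M_t]$ and $j_{a,c,i}\in[m]$. For each $a$, each $c\in S_a$ and each $i\in[A]$, it has the constraint
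\[
j_{a,c,i}\in E_{a,\,l_a,\,c,\,\theta_c,\,i}
\]
on $(l_a,\theta_c,j_{a,c,i})$. By the composition rule, the two new random instances are $k_{t+1}$-matched.

A bit equal to $1$ has all of its $A$ sets nonempty. The probability that some bit equal to $0$ has all of its sets nonempty is $O(M_tb\,(7/b)^A)=o(1)$. Outside this event, the constraints with first index $a$ can be satisfied by a choice of the $j_{a,c,i}$ exactly when position $l_a$ of list $a$ holds $\theta_{S_a}$. The new instance is then satisfiable if and only if $I$ is.

\emph{Removing large instances.} Given $x$, the number of tuples in a new constraint is a sum of $M_tb$ independent variables with values in $[0,m]$. Its mean is at most $5M_tbg\le M_{t+1}/6$ for $b\ge30$. By Chernoff's bound, the size exceeds $M_{t+1}$ with probability
\[
O(2^{-M_{t+1}/m})=O(2^{-b^2k}),\qquad k:=k_{t+1}.
\]

We remove this event while keeping the moments equal, by a correction of the kind used in \cite{RS,BT}. Every polynomial $F$ of degree at most $k$ satisfies
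\[
F(I)=\sum_{U\subset I,\ |U|\le k}\ \sum_{U'\subset U}(-1)^{|U\setminus U'|}F(U').
\]
So the point mass at any instance has the same moments, up to order $k$, as a signed measure on instances with at most $k\le M_{t+1}$ tuples. There are $b^{O(1)}$ possible tuples, so this measure has norm at most $b^{O(k)}$.

Make this replacement for all instances that are too large. Each of the two laws becomes its restriction to instances of size at most $M_{t+1}$, plus a signed measure of norm $O(2^{-b^2k})\,b^{O(k)}=o(1)$. In the equality of moments, move the negative part of each signed measure to the other side. The two resulting positive measures have equal mass, since their moments of order zero agree. After normalization they are $k$-matched and within $o(1)$ of the original laws in total variation. This completes the induction.\qed

\begin{lemma}\label{lem:embed}
Consider a template with $p$ variables and scopes of size at most $k$. For all $b,M\ge1$, each instance $I$ over $[b]$ of size at most $M$ can be assigned a task $G_I$ on $\RR^p\times\{-1,1\}$ so that:
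\begin{enumerate}
\item[(i)] $G_I$ is a polynomial of degree at most two in the indicators of $I$, with signed measures as coefficients;
\item[(ii)] $G_I(Y=1)\ge1/2$;
\item[(iii)] the best linear classifier has error $\frac14-c_k\val(I)/(b\sqrt M)$, where $c_k>0$ depends only on $k$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(u-j)=1$. For $\theta\in\RR^p$ define
\[
F_a(\theta):=\sum_{z\in I_a}\prod_{c\in S_a}\psi(\theta_c-z_c).
\]
This is the probability that constraint $a$ is satisfied when each $\theta_c$ is independently rounded to the integer $j$ with probability $\psi(\theta_c-j)$. Values outside $[b]$ cannot help to satisfy a constraint. Therefore
\begin{equation}\label{eq:round}
\max_{\theta\in\RR^p}\frac1v\sum_aF_a(\theta)=\val(I),
\end{equation}
and the maximum is attained in $[b]^p$.

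\emph{A mixture of thresholds.} Fix $a$ and write $S=S_a$. There is a real Schwartz function $\Psi$ on $\RR^S$ with
\[
\prod_{c\in S}\psi(\theta_c)=\int\Psi(\xi)\cos(\xi'\theta_S)\,d\xi.
\]
Draw $\xi$ with density $|\Psi|/\|\Psi\|_1$. Let $\rho$ be the least odd multiple of $\pi/2$ exceeding $(b+1)\|\xi\|_1$, and draw $\tau$ uniformly from $[-\rho,\rho]$. Since $\cos\rho=0$, direct integration gives
\[
\cos(u-\alpha)=E_\tau[\rho\sign(u-\tau)\sin(\alpha-\tau)]\qquad\text{for }|u|\le\rho.
\]
Hence, for $\theta_S\in(0,b+1)^S$,
\[
F_a(\theta)=E[\eta\sign(\xi'\theta_S-\tau)],\qquad
\eta:=\|\Psi\|_1\sign(\Psi(\xi))\,\rho\sum_{z\in I_a}\sin(\xi'z-\tau).
\]
The variable $\eta$ is linear in the indicators of $I$. The $2\pi$-periodization of $(1+\|\xi\|^2)|\Psi(\xi)|$ is bounded, so Parseval's identity gives
\[
E\eta^2\le C_k'\,b^2\int(1+\|\xi\|^2)|\Psi(\xi)|\,\Big|\sum_{z\in I_a}e^{i\xi'z}\Big|^2d\xi\le C_kb^2M.
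\]
Put $\zeta:=(C_kb^2M)^{-1/2}$ and $\kappa:=1/(8k)$.

\emph{The task for one constraint.} We first use covariates $\widetilde X\in\RR^{p+1}$, with coordinates $0,\dots,p$, and classifiers without intercept. The law of $(\widetilde X,Y)$ has three parts.
\begin{enumerate}
\item Mass $1/2$ is divided equally among the points $\mathbf e_c$ and $(b+1)\mathbf e_0-\mathbf e_c$, $c\in S$, all with label $1$.
\item The covariate is $-\tau\mathbf e_0+\sum_{c\in S}\xi_c\mathbf e_c$. The triple $(\xi,\tau,y)$ has density $\kappa(1+y\zeta\eta)^2/2$ with respect to the above law of $(\xi,\tau)$ and counting measure on $y=\pm1$. The mass of this part is $\kappa(1+\zeta^2E\eta^2)\le2\kappa$.
\item The remaining mass is at $\mathbf e_0$, with both labels equally likely.
\end{enumerate}
This law is quadratic in the indicators of $I$.

Suppose that $(\beta_0,\beta)$ classifies every point of part 1 correctly. Then $\beta_0>0$, and $\theta=\beta/\beta_0$ has $\theta_S\in(0,b+1)^S$. Parts 2 and 3 have total mass $1/2$ and almost surely no ties. The integral over them of $Y$ times the predicted sign is $2\kappa\zeta F_a(\theta)$. So the error is $\frac14-\kappa\zeta F_a(\theta)$. This case includes every classifier $(1,\theta)$ with $\theta\in[b]^p$.

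Any other classifier has error at least
\[
\frac1{4k}+\frac12\Big(\frac12-2\kappa\Big)\ge\frac14.
\]
Now average these laws over $a$. By \eqref{eq:round}, the least error is $\frac14-\kappa\zeta\val(I)$.

\emph{Restoring the intercept.} The sum $\sigma$ of the coordinates of $\widetilde X$ is nonzero almost surely, and positive on part 1. Replace $(\widetilde X,Y)$ by $(\widetilde X/\sigma,\,Y\sign\sigma)$. This map does not depend on $I$, changes no classifier's error, and leaves the labels in part 1 equal to $1$. The new coordinates sum to one, so linear functions of them are exactly the affine functions of coordinates $1,\dots,p$. Dropping coordinate $0$ gives $G_I$.\qed

\bigskip\noindent\textbf{Proof of Theorem \ref{thm:class}.}
Choose $q$ with $2q^2/(q^2+4q+3)\ge2-\delta$. Let the template of Lemma \ref{lem:csp} have $k_0$ variables and $v$ constraints. Let $w$ be the largest multiple of $6$ with $w(k_0+1)\le p$. For $p\ge p_\delta$ we have the matrix $H$ introduced before \eqref{eq:code}, and $r\ge c_\delta p$.

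Let $x\in\mathbb F_2^w$ be uniform either on the range of $H$ or on $\mathbb F_2^w$. These two laws are $r$-matched. Given $x$, draw independent instances $I^{a,\pi}$ for $a\in[w]$ and $\pi\in\{0,1\}$, from $\mu_1$ if $x_a=\pi$ and from $\mu_0$ otherwise.

We combine them into one instance. Its variables are $y_1,\dots,y_{w/2}$, a separate copy of the $k_0$ variables for each $a\in[w]$, and unused variables that bring the total to $p$. For $a\in[w]$ and $a'\in[v]$ it has one constraint, which requires that:
\begin{itemize}
\item the three variables $y_i$ in row $a$ of $H$ lie in $\{1,2\}$;
\item the $a$th copy of the variables satisfies constraint $a'$ of $I^{a,\pi}$, where $\pi$ is the parity of the sum of those three variables.
\end{itemize}
The scopes have size at most $k_0+3$, and the size of the instance is at most $M:=8b^{q^2+4q+1}$. By the composition rule, its two laws are $rb^{q^2}$-matched.

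If $x$ is in the range of $H$, choose $y\in\{1,2\}^{w/2}$ with $Hy=x$ modulo $2$. This selects instances drawn from $\mu_1$ only, so $E\val=1-o(1)$ as $b\to\infty$.

Now let $x$ be uniform on $\mathbb F_2^w$. By \eqref{eq:code}, its mean Hamming distance from the range of $H$ is at least $0.05w$. An assignment violates at least one constraint for each $a$ with $(Hy)_a\ne x_a$, unless $I^{a,1-x_a}$ is satisfiable. Hence $E\val\le1-0.05/v+o(1)$. Both $o(1)$ terms are independent of $p$. So for $b\ge b_0(q)$ the two means of $\val$ differ by at least $0.04/v$.

Apply Lemma \ref{lem:embed} to obtain two populations. Their mean optimal errors differ by at least $c_q\,b^{-(q^2+4q+3)/2}$. The law of $N$ observations from $G_I$ is a polynomial of degree at most $2N$ in the indicators of $I$. So the two laws of a dataset coincide whenever $2N\le rb^{q^2}$, and in particular when $N=1$. Taking the largest $b$ for which $c_q\,b^{-(q^2+4q+3)/2}\ge\ve$ proves (i)--(iii).

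When $X$ is replaced by $0$, the optimal error is $G(Y=-1)$, which has the same mean in both populations. The mean gains therefore differ by at least $\ve$, and Lemma \ref{lem:mirror} gives the last statement.\qed

\bigskip\noindent\textbf{Proof of Proposition \ref{prop:linear}.}
A representation matters only through its row space $V\subset\RR^{2p}$, which has dimension at most $p$. Let $V_1,V_2$ be the two coordinate blocks. Let $\Delta\in[\ve,1/2]$ be the difference in Theorem \ref{thm:class}(ii).

Modify the two populations of Lemma \ref{lem:mirror} in two ways. First, fill the unused block with independent standard normal covariates. Second, give these tasks total weight $1/4$, and give weight $3/4$ to the following \emph{anchor} tasks, common to both populations. Choose $i\in\{1,2\}$ and a unit vector $u\in V_i$ uniformly, and let
\[
X\sim N(0,\,I-(1-\sigma^2)uu'),\qquad Y=\sign(u'X).
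\]
The two populations still produce the same law of the training set. The risks of $V_1$ and $V_2$ differ by $\Delta/8$, with opposite signs in the two populations.

For small $\gamma>0$, say that $V$ is \emph{near} $V_i$ if $\dist(u,V)\le\gamma$ for all unit vectors $u\in V_i$. In that case $\dim V=p$, and every unit vector of $V$ is within $\gamma$ of $V_i$. No $V$ is near both blocks.

On an anchor task, a unit vector $\beta\in V$ has a component orthogonal to $u$ of norm at least $\dist(u,V)$. That component adds normal noise, independent of $Y$, to the score. So the error of $V$ is at least $\frac12-\sigma/\dist(u,V)$. If $V$ is not near $V_i$, there is a unit vector $u_0\in V_i$ with $\dist(u,V)\ge\gamma|u'u_0|$ for all $u\in V_i$. The mean error on anchors of type $i$ is then at least $\frac12-o(1)$ as $\sigma\to0$, uniformly in $V$. It follows that a subspace near neither block has regret at least
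\[
\tfrac34\cdot\tfrac14-\tfrac14\cdot\tfrac12-o(1)=\tfrac1{16}-o(1).
\]

Next let $V$ be near $V_1$. By the preceding bound, it is no better than $V_1$ on the anchors, up to $o(1)$. It is no better than $V_1$ on the original tasks placed in block 1, since the other block is independent noise. For the original tasks placed in block 2, deleting the block 2 coefficients changes the prediction with probability at most $E\min\{1,\gamma\|X^{(2)}\|\}$, because block 1 is normal noise. This tends to zero with $\gamma$. So the risk of $V$ is at least that of $V_1$ minus $o(1)$. The same holds with the blocks exchanged.

Choose $\gamma$ and then $\sigma$ small enough. In each population, every $V$ that is not near the better block has regret at least $\Delta/10$. In one of the two populations the selector returns such a $V$ with probability at least $1/2$.\qed

\bigskip\noindent\textbf{Proof of Theorem \ref{thm:main}.}
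(i) Take $\lambda=\ve/(4B^2)$ and $n=\lceil Cp\,\ve^{-2/s}\rceil$. By Lemma \ref{lem:excess}, $0\le\bR(n,P)-\bR(\infty,P)\le\ve/2$ for all $P$. The rule \eqref{eq:rule} with $\ell=e$ is a convex rule with bound $4B^2/\ve$. Apply Theorem \ref{thm:select} with $\ve/8$ in place of $\ve$ and with $J$ large. It gives regret at most $\ve/2$ at task size $n$, using
\[
N=\lceil C\sqrt{n\Lambda}\,\rceil\le Cp\,\ve^{-1/s}\sqrt{\log(Bp/\ve)}.
\]
If this $N$ exceeds $n$, use instead the unbiased statistic that fits on $n$ observations and tests on one more. In either case the regret at $n=\infty$ is at most $\ve$.

(ii) Theorem \ref{thm:lower}(i) gives regret at least $c(p/N)^s$ for all $N\ge p$ and all $J$. A smaller $N$ cannot do better than $N=p$, since observations may be discarded.

(iii) By the Vapnik--Chervonenkis bound, the least training error on $N$ observations has mean within $C\sqrt{p/N}$ of $R_G(\infty,P)$. Averaging it over many datasets and minimizing over $P$ gives the upper bound. The lower bound is Theorem \ref{thm:class}, applied with $9\ve$ in place of $\ve$.\qed

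\section{A table of notation}

\begin{center}
\begin{tabular}{ll}
Expression & Description\\\hline
$G$, $\Pi$ & A task and a population of tasks\\
$J$, $N$ & Number of training datasets and their size\\
$n$ & Size of the task for which the subset is chosen\\
$\cM$, $p$ & Candidate subsets and the bound on their size\\
$K$, $B$ & Parameter set, and the bound on norms and Lipschitz constants\\
$\ell$, $e$ & Training loss and prediction loss\\
$s$ & $2$ for squared loss and $1$ for a convex Lipschitz loss\\
$R_G(n,P)$, $\bR(n,P)$ & Prediction error in one task and its population mean\\
$N^*(\ve)$ & Least dataset size that allows regret $\ve$ at $n=\infty$\\
$\Lambda$ & $p\log(nB/\ve)$\\
$\val(I)$ & Largest fraction of the constraints of $I$ that can be satisfied
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small

\bibitem{Ali} Aliakbarpour, M., Bairaktari, K., Brown, G., Smith, A., Srebro, N. and Ullman, J. (2024). Metalearning with very few samples per task. \emph{COLT}, PMLR 247, 46--93.

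\bibitem{Alon} Alon, Y., Hanneke, S., Moran, S. and Shalit, U. (2024). On the ERM principle in meta-learning. arXiv:2411.17898.

\bibitem{AR} Azriel, D. and Rinott, Y. (2021). Optimal selection of sample-size dependent common subsets of covariates for multi-task regression prediction. \emph{Electron. J. Statist.} 15, 4966--5013.

\bibitem{Bar} Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39, 930--945.

\bibitem{Bax} Baxter, J. (2000). A model of inductive bias learning. \emph{J. Artificial Intelligence Res.} 12, 149--198.

\bibitem{BT} Bun, M. and Thaler, J. (2017). A nearly optimal lower bound on the approximate degree of AC$^0$. \emph{FOCS}.

\bibitem{CL} Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

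\bibitem{CMS} Chaudhuri, K., Monteleoni, C. and Sarwate, A. D. (2011). Differentially private empirical risk minimization. \emph{J. Mach. Learn. Res.} 12, 1069--1109.

\bibitem{EM} Even, M. and Massouli\'e, L. (2025). Meta-learning of shared linear representations beyond well-specified linear regression. arXiv:2501.18975.

\bibitem{Gal} Gallager, R. G. (1963). \emph{Low-Density Parity-Check Codes}. MIT Press.

\bibitem{KO} Kothari, R. and O'Donnell, R. (2023). Mean estimation when you have the source code; or, quantum Monte Carlo methods. \emph{SODA}.

\bibitem{LRS} Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}.

\bibitem{MPR} Maurer, A., Pontil, M. and Romera-Paredes, B. (2016). The benefit of multitask representation learning. \emph{J. Mach. Learn. Res.} 17(81), 1--32.

\bibitem{MZ} Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.} 4, 839--860.

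\bibitem{NR} Newman, D. J. and Rivlin, T. J. (1976). Approximation of monomials by lower degree polynomials. \emph{Aequationes Math.} 14, 451--455.

\bibitem{PW} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem{RS} Razborov, A. A. and Sherstov, A. A. (2010). The sign-rank of AC$^0$. \emph{SIAM J. Comput.} 39, 1833--1855.

\bibitem{She} Sherstov, A. A. (2022). The approximate degree of DNF and CNF formulas. \emph{STOC}; arXiv:2209.01584.

\bibitem{Spa} \v Spalek, R. (2008). A dual polynomial for OR. arXiv:0803.4516.

\bibitem{TKV} Tian, K., Kong, W. and Valiant, G. (2017). Learning populations of parameters. \emph{NeurIPS}.

\bibitem{TJJ} Tripuraneni, N., Jin, C. and Jordan, M. I. (2021). Provable meta-learning of linear representations. \emph{ICML}.

\bibitem{VKVK} Vinayak, R. K., Kong, W., Valiant, G. and Kakade, S. (2019). Maximum likelihood estimation for learning populations of parameters. \emph{ICML}.

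\bibitem{ZWC} Zhang, J., Wen, X. and Chen, Y. (2026). Statistical limits and adaptive estimation of pass@$N$. arXiv:2612.08876.

\end{thebibliography}
\end{document}
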